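\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assumptionA}{Assumption A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\BUC}{\mathrm{BUC}}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ran}{ran}

\title[An energy proof for quasilinear PDEs with critical data]{An energy proof of well-posedness for quasilinear PDEs with critical data}
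\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Auscher and Bechtel on quasilinear PDEs with bounded, uniformly continuous initial data. Uniqueness comes from a single weighted $\L^2$-estimate, and existence from a time delay. We also show that two global-in-time assertions of the original statement require an upper bound on the coefficients that is uniform in time.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $n \geq 1$ and let $O \subseteq \R$ be open. This note is concerned with the Cauchy problem
\begin{equation}
\label{eq:ql}
\tag{QL}
\partial_t u - \Div(a(t,x,u)\nabla u) = 0, \quad u(0) = u_0.
\end{equation}
The datum $u_0$ belongs to the space $\BUC(\R^n)$ of bounded, uniformly continuous functions, and $a \colon [0,\infty) \times \R^n \times O \to \R^{n \times n}$ is subject to the hypotheses of~\cite{AB}.

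\begin{assumptionA}
Whenever $K \subseteq O$ is compact and $T \in (0,\infty)$, we require:
\begin{enumerate}[\normalfont(1)]
\item (Ellipticity) For some $\lambda(K) > 0$ and all $\xi \in \R^n$, we have $a\xi \cdot \xi \geq \lambda(K)|\xi|^2$ on $[0,\infty) \times \R^n \times K$.
\item (Lipschitz condition) The maps $a(t,x,\cdot)$, $(t,x) \in [0,T] \times \R^n$, are Lipschitz on $K$ with a common constant $L(T,K)$.
\item (Boundedness) The supremum $\Lambda(T,K)$ of $|a|$ over $[0,T] \times \R^n \times K$ is finite.
\item (Uniform continuity) On $[0,T] \times \R^n \times K$, the function $a$ is uniformly continuous.
\end{enumerate}
\end{assumptionA}

In~\cite{AB}, boundedness is imposed at one value of the last variable and extended to $K$ by means of~(2). We put $\Lambda(\infty,K) \coloneqq \sup_T \Lambda(T,K)$, which may be infinite.

\begin{definition}[Bounded weak solutions]
\label{def:weak}
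Let $T \in (0,\infty]$. A measurable function $u$ on $(0,T) \times \R^n$ is a \emph{bounded weak solution} to~\eqref{eq:ql} if its essential range is a compact subset of $O$, $\nabla u \in \L^2_\loc((0,T) \times \R^n)$, the equation holds in the sense of distributions, and $u(t) \to u_0$ in $\mathcal{D}'(\R^n)$ as $t \to 0$.
\end{definition}

We are going to prove the main result of Auscher and Bechtel~\cite[Thm.~1.4]{AB}.

\begin{theorem}[Well-posedness and regularity]
\label{thm:main}
Suppose that Assumption~A holds and that $u_0 \in \BUC(\R^n)$ satisfies $K \coloneqq \overline{\Ran(u_0)} \subseteq O$.
\begin{itemize}
\item (Existence and uniqueness) Problem~\eqref{eq:ql} has exactly one bounded weak solution $u$ on $(0,\infty) \times \R^n$.
\item (Regularity) Let $T \in (0,\infty]$ be such that $\Lambda(T,K) < \infty$. Then $u$ is uniformly continuous on $[0,T) \times \R^n$ and, with $C = C(\lambda(K),\Lambda(T,K))$,
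\begin{equation}
\label{eq:carleson}
\sup_{x \in \R^n} \sup_{t \in (0,T)} \bigg( \int_0^t \fint_{\B(x,\sqrt t)} |\nabla u(s,y)|^2 \d y \d s \bigg)^{\frac12} \leq C \|u_0\|_\infty.
\end{equation}
If $T$ is finite and $q \in (1,\infty)$, then also
\begin{equation}
\label{eq:Z}
\sup_{x \in \R^n} \sup_{t \in (0,T)} \bigg( \fint_{t/2}^t \fint_{\B(x,\sqrt t)} |s^{\frac12} \nabla u(s,y)|^q \d y \d s \bigg)^{\frac1q} < \infty.
\end{equation}
\item (Stability) The range of $u$ has closure $K$, and $\|u(t) - u_0\|_\infty \to 0$ as $t \to 0$. If $u_0(x) \to c$ as $|x| \to \infty$, then $\|u(t) - c\|_\infty \to 0$ as $t \to \infty$.
\end{itemize}
\end{theorem}

\begin{remark}[The case $T = \infty$]
The wording differs from~\cite{AB} in one respect. There, uniform continuity and~\eqref{eq:carleson} are stated for $T = \infty$ without the condition $\Lambda(\infty,K) < \infty$. This condition is used in their proof, through~\cite[Lem.~5.3\,(ii)]{AB} with $T = \infty$, and the example in Appendix~\ref{sec:example} shows that both assertions are false without it. All other assertions, including the limit $t \to \infty$, are proved here under Assumption~A alone.
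\end{remark}

We now compare the two proofs. The classical theory~\cite[Ch.~V]{LSU} covers more regular $a$ and $u_0$. To reach $\BUC(\R^n)$, Auscher and Bechtel freeze the coefficients at $t = 0$ and study the resulting inhomogeneous problem in weighted $\mathrm{Z}$-spaces, relying on operator bounds from~\cite{AB2}. A contraction argument gives local solutions, which are then continued. Uniqueness follows by showing that the gradient of every solution has small $\mathrm{Z}$-norm for short times.

From~\cite{AB} we keep the observation that a solution to~\eqref{eq:ql} solves a homogeneous linear equation and is therefore uniformly continuous. None of the steps just listed is needed. For existence, we delay the argument of $a$, as in Tonelli's method for ODEs, and apply the Arzel\`a--Ascoli theorem. For uniqueness, the obstacle is that the energy estimate for the difference $w = u - v$ of two solutions contains the error term $w^2 |\nabla v|^2$. But $|\nabla v|^2$ is the quantity that the equation for $v$ dissipates. We therefore replace the energy density $w^2$ by
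\[
\big(\kappa + (v-m)^2\big)\, w^2,
\]
where $\kappa > 0$ is a constant and $m$ is a smooth function uniformly close to $v$. The new dissipation absorbs the error, and Gronwall's lemma applies on any finite time interval.

This device has classical ancestors. Controlling a squared gradient by testing the equation where the solution has small oscillation underlies the elliptic ``uniqueness in the small'' of Ladyzhenskaya and Ural'tseva~\cite[Ch.~4]{LU}. J\"ager and Kaul~\cite{JK} weight the distance between two harmonic maps by functions of the maps themselves. Subtracting the function $m$ instead of a constant is what frees the argument from a smallness hypothesis.

\subsection*{Notation}
Constants $C$ may change from line to line and may always depend on $n$. Matrices carry the operator norm, $\fint$ denotes an average, and $Q_r(t,x) \coloneqq (t - r^2,t) \times \B(x,r)$.

\section{A priori properties for linear PDEs}
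\label{sec:linear}

In this section, $T$ is finite and $A \colon (0,T) \times \R^n \to \R^{n \times n}$ is measurable, with $|A| \leq \Lambda$ and $A\xi \cdot \xi \geq \lambda |\xi|^2$ almost everywhere for some $\lambda > 0$. Bounded weak solutions to
\begin{equation}
\label{eq:lin}
\tag{L}
\partial_t u - \Div(A \nabla u) = 0, \quad u(0) = u_0,
\end{equation}
are understood as in Definition~\ref{def:weak} with $O = \R$. All of the material is classical. The first lemma is Caccioppoli's inequality, used as in~\cite[App.~A]{AB}.

\begin{lemma}[Carleson measure estimate]
\label{lem:carleson}
Every bounded weak solution to~\eqref{eq:lin} satisfies
\[
\int_0^t \fint_{\B(x,\sqrt t)} |\nabla u|^2 \d y \d s \leq C(\lambda,\Lambda) \|u\|_\infty^2, \quad t \in (0,T], \ x \in \R^n.
\]
\end{lemma}

\begin{proof}
Mollification in $(t,x)$ shows that $\partial_t (u^2) = 2\Div(u A\nabla u) - 2A\nabla u \cdot \nabla u$. Take $\zeta \in \Cont_\cc^\infty(\B(x,2\sqrt t))$ with $0 \leq \zeta \leq 1$, $|\nabla \zeta| \leq 2/\sqrt t$ and $\zeta = 1$ on $\B(x,\sqrt t)$. Testing with $\zeta^2$ and using Young's inequality, we get
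\[
\frac{\mathrm{d}}{\mathrm{d}s} \int u^2 \zeta^2 \d y + \lambda \int |\nabla u|^2 \zeta^2 \d y \leq \frac{4\Lambda^2}{\lambda} \int u^2 |\nabla \zeta|^2 \d y \leq C t^{\frac n2 - 1} \|u\|_\infty^2.
\]
As $0 \leq \int u^2 \zeta^2 \d y \leq C t^{n/2} \|u\|_\infty^2$, it suffices to integrate over $(\eps,t-\eps)$ and let $\eps \to 0$.
\end{proof}

We quote the following facts. In~\ref{it:L1} and~\ref{it:L3}, the constants $C$ and $\alpha > 0$ depend only on $n$, $\lambda$ and $\Lambda$.

\begin{enumerate}[label=(L\arabic*)]
\item\label{it:L1} (Fundamental solution,~\cite{Aronson}) Equation~\eqref{eq:lin} has a fundamental solution $\Gamma$, and for $0 \leq s < t \leq T$,
\[
0 \leq \Gamma(t,x,s,y) \leq C (t-s)^{-\frac n2} \e^{-\frac{|x-y|^2}{C(t-s)}}, \qquad \int \Gamma(t,x,s,y) \d y = 1.
\]
Write $P_{t,s} f \coloneqq \int \Gamma(t,\cdot,s,y) f(y) \d y$. For $u_0 \in \L^\infty(\R^n)$, the function $u(t) = P_{t,0} u_0$ is the unique bounded weak solution to~\eqref{eq:lin} with $\nabla u \in \L^2(0,T;\L^2_\loc(\R^n))$. By Lemma~\ref{lem:carleson}, the last condition is automatic.

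\item\label{it:L2} (Energy solutions,~\cite{Aronson,CDK}) For $f \in \L^2(\R^n)$, the function $g(t) = P_{t,s} f$ satisfies the energy equality $\frac{\mathrm{d}}{\mathrm{d}t} \|g\|_2^2 = -2\int A\nabla g \cdot \nabla g \d x$. We have $P_{t,s} P_{s,r} = P_{t,r}$, and the adjoint $P_{t,s}^*$ is the operator $P_{t,s}$ belonging to the coefficients $A(s+t-\tau,x)^\top$, $\tau \in (s,t)$.

\item\label{it:L3} (H\"older continuity,~\cite{Nash}, \cite[Ch.~III, \S10]{LSU}) Bounded weak solutions satisfy
\[
|u(t,x) - u(s,y)| \leq C \|u\|_\infty \bigg( \frac{|x-y| + \sqrt{t-s}}{\sqrt s} \bigg)^{\alpha}, \quad 0 < s \leq t < T.
\]

\item\label{it:L4} (Interior $\L^q$-estimate,~\cite[Cor.~8.4]{Krylov}; see also~\cite[Sec.~3]{Dong}) Let $A$ be uniformly continuous, $q \in (2,\infty)$ and $r \leq 1$. If $Q_{2r} = Q_{2r}(s,y)$ has closure in $(0,T) \times \R^n$, then weak solutions satisfy
\[
\bigg( \fint_{Q_r} |\nabla u|^q \bigg)^{\frac1q} \leq C \bigg( \fint_{Q_{2r}} |\nabla u|^2 \bigg)^{\frac12},
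\]
where $C$ depends on $q$, $\lambda$, $\Lambda$ and the modulus of continuity of $A$.
\end{enumerate}

Existence and uniqueness for~\eqref{eq:ql} use only~\ref{it:L1} and~\ref{it:L3}. We need~\ref{it:L2} for the limit $t \to \infty$, and~\ref{it:L4} for~\eqref{eq:Z}.

\begin{lemma}[Range and uniform continuity]
\label{lem:buc}
Let $u_0 \in \BUC(\R^n)$. The bounded weak solution to~\eqref{eq:lin} takes values in $\overline{\Ran(u_0)}$ and is uniformly continuous on $[0,T] \times \R^n$, with a modulus depending only on $u_0$, $\lambda$ and $\Lambda$.
\end{lemma}

\begin{proof}
By~\ref{it:L1}, $u(t,x)$ is an average of $u_0$, so it lies in the interval $\overline{\Ran(u_0)}$. If $\omega$ is the (bounded) modulus of continuity of $u_0$, then~\ref{it:L1} also gives
\[
|u(t,x) - u_0(x)| \leq \theta(t) \coloneqq C \int \e^{-|\xi|^2/C} \omega(\sqrt t\, |\xi|) \d \xi,
\]
and $\theta(t) \downarrow 0$ as $t \downarrow 0$ by dominated convergence. Now let $s \leq t$ and $|x-y| + \sqrt{t-s} \leq r \leq 1$. If $s \geq r$, then $|u(t,x) - u(s,y)| \leq C \|u_0\|_\infty r^{\alpha/2}$ by~\ref{it:L3}. If $s < r$, then $t \leq 2r$, and the same difference is at most $2\theta(2r) + \omega(r)$.
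\end{proof}

The next estimate is due to Nash~\cite{Nash}. We repeat his argument because it matters to us that $\Lambda$ does not enter.

\begin{lemma}[Decay]
\label{lem:decay}
For $f \in \Cont_\cc(\R^n)$ we have $\|P_{t,0} f\|_\infty \leq C (\lambda t)^{-n/2} \|f\|_1$, where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
By~\ref{it:L1} and~\ref{it:L2}, $P_{t,s}^*$ is a contraction on $\L^\infty$, so $P_{t,s}$ is a contraction on $\L^1$. Let $\|f\|_1 = 1$ and $N(t) \coloneqq \|P_{t,s} f\|_2^2$. The energy equality and Nash's inequality $\|g\|_2^{2+4/n} \leq C \|\nabla g\|_2^2 \|g\|_1^{4/n}$ yield $N' \leq -C^{-1} \lambda N^{1+2/n}$. Hence
\[
\|P_{t,s}\|_{\L^1 \to \L^2} \leq C (\lambda (t-s))^{-\frac n4}.
\]
The same holds for $P_{t,s}^*$, which gives this bound for $\|P_{t,s}\|_{\L^2 \to \L^\infty}$. We conclude by writing $P_{t,0} = P_{t,t/2} P_{t/2,0}$.
\end{proof}

\section{The quasilinear problem}
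\label{sec:ql}

From now on, $a$, $u_0$ and $K$ are as in Theorem~\ref{thm:main}, and $\lambda \coloneqq \lambda(K)$.

\subsection{A priori properties}
\label{subsec:apriori}

Let $T$ be finite and let $u$ be a bounded weak solution to~\eqref{eq:ql} on $(0,T) \times \R^n$. Its essential range is a compact subset of $O$, so $A(t,x) \coloneqq a(t,x,u(t,x))$ is bounded and uniformly elliptic, and $u$ solves~\eqref{eq:lin}. By Lemma~\ref{lem:buc}, $u$ is uniformly continuous on $[0,T] \times \R^n$ and takes values in $K$. Consequently, all of Section~\ref{sec:linear} applies to $u$ with the constants $\lambda$ and $\Lambda(T,K)$.

\subsection{Global existence}
\label{subsec:existence}

A delay in the coefficients makes the problem linear.

\begin{proposition}[Existence]
\label{prop:existence}
Problem~\eqref{eq:ql} has a bounded weak solution on $(0,\infty) \times \R^n$.
\end{proposition}

\begin{proof}
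For $k \geq 1$ we construct a continuous $u_k \colon \R \times \R^n \to K$ that equals $u_0$ for $t \leq 0$ and, for $t > 0$, solves~\eqref{eq:lin} with the coefficients
\[
A_k(t,x) \coloneqq a\big(t,x,u_k(t - \tfrac1k,x)\big).
\]
Suppose that $u_k$ is known up to time $j/k$, where $j \geq 0$. Then $A_k$ is known up to time $(j+1)/k$, and~\ref{it:L1} provides a solution on $(0,(j+1)/k) \times \R^n$ with datum $u_0$. It extends $u_k$ by linear uniqueness, and it is continuous and $K$-valued by Lemma~\ref{lem:buc}. This defines $u_k$ by induction.

On $(0,T) \times \R^n$, all $A_k$ obey the bounds $\lambda$ and $\Lambda(T,K)$. By Lemma~\ref{lem:buc} and the Arzel\`a--Ascoli theorem, a subsequence of $(u_k)$ converges locally uniformly to a continuous $u \colon \R \times \R^n \to K$ with $u(0) = u_0$. Along this subsequence, $A_k \to a(t,x,u)$ locally uniformly by Assumption~A(2), and $\nabla u_k \to \nabla u$ weakly in $\L^2_\loc((0,\infty) \times \R^n)$ by Lemma~\ref{lem:carleson}. Thus $A_k \nabla u_k \to a(t,x,u) \nabla u$ in the sense of distributions, and $u$ solves~\eqref{eq:ql}.
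\end{proof}

\subsection{Uniqueness}
\label{subsec:uniqueness}

We come to the energy estimate announced in the introduction.

\begin{proposition}[Uniqueness]
\label{prop:uniqueness}
Let $T \in (0,\infty]$. Any two bounded weak solutions $u$, $v$ to~\eqref{eq:ql} on $(0,T) \times \R^n$ coincide.
\end{proposition}

\begin{proof}
We may assume that $T$ is finite. By Section~\ref{subsec:apriori}, $u$ and $v$ are $K$-valued and uniformly continuous on $[0,T] \times \R^n$. Put $M \coloneqq \max(\Lambda(T,K), L(T,K)) \geq \lambda$ and
\[
\kappa \coloneqq \frac{\lambda^2}{M^2} \leq 1, \qquad \gamma \coloneqq \frac{\lambda \kappa}{4}, \qquad \delta \coloneqq \frac{\gamma}{6M} \leq 1.
\]

\textbf{Step 1}: the dissipation.
Suppressing $(t,x)$ in $a$, we set
\[
w \coloneqq u - v, \qquad F \coloneqq a(u) \nabla w + (a(u) - a(v)) \nabla v, \qquad G \coloneqq a(v) \nabla v,
\]
so that
\begin{equation}
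\label{eq:FG}
\partial_t w = \Div F, \qquad \partial_t v = \Div G.
\end{equation}
Let $X \coloneqq |\nabla w|$, $Y \coloneqq |w| |\nabla v|$ and $D \coloneqq X + Y$. The choice of $M$ gives
\begin{equation}
\label{eq:upper}
|F| \leq MD, \qquad |wG| \leq MD.
\end{equation}
Using ellipticity, the Lipschitz condition and $\kappa M = \lambda \sqrt\kappa$, we also find
\begin{equation}
\label{eq:lower}
\begin{aligned}
I_1 \coloneqq \kappa F \cdot \nabla w + w^2 G \cdot \nabla v
&\geq \lambda \big( \kappa X^2 - \sqrt\kappa\, XY + Y^2 \big) \\
&\geq \tfrac\lambda2 \big( \kappa X^2 + Y^2 \big) \geq \gamma D^2.
\end{aligned}
\end{equation}

\textbf{Step 2}: the energy identity.
Extend $v$ by $v(0)$ for $t < 0$ and by $v(T)$ for $t > T$. This function is bounded and uniformly continuous. Mollifying it at a small scale, we obtain a smooth $m$, with $\partial_t m$ and $\nabla m$ bounded, such that
\[
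z \coloneqq v - m \quad \text{satisfies} \quad |z| \leq \delta.
\]
Define the energy density and its flux by
\[
\eta \coloneqq \tfrac12 (\kappa + z^2) w^2, \qquad J \coloneqq (\kappa + z^2) w F + z w^2 G.
\]
We claim that, as distributions on $(0,T) \times \R^n$,
\begin{equation}
\label{eq:identity}
\partial_t \eta - \Div J = -F \cdot \nabla\big( (\kappa + z^2) w \big) - G \cdot \nabla (z w^2) - z w^2 \partial_t m.
\end{equation}
For smooth functions $w$, $v$, $F$, $G$ related by~\eqref{eq:FG}, this is the product rule. So it holds for the mollifications in $(t,x)$ of our four functions, with $m$ kept fixed. Those of $w$ and $v$ converge locally uniformly, and those of $\nabla w$, $\nabla v$, $F$, $G$ converge in $\L^2_\loc$. Hence $\eta$, $J$ and the right-hand side converge in $\L^1_\loc$, which proves~\eqref{eq:identity}.

\textbf{Step 3}: absorption.
Since $\nabla z = \nabla v - \nabla m$, the right-hand side of~\eqref{eq:identity} equals $-I_1 - z I_2 + w I_3$, where
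\begin{align*}
I_2 &\coloneqq z F \cdot \nabla w + 2 w F \cdot \nabla v + 2 w G \cdot \nabla w, \\
I_3 &\coloneqq (2zF + wG) \cdot \nabla m - z w\, \partial_t m.
\end{align*}
From~\eqref{eq:upper} and $|z| \leq \delta \leq 1$ we get
\[
|z I_2| \leq 3 \delta M D^2 = \tfrac\gamma2 D^2, \qquad |w I_3| + |J| \leq C \big( |w| D + w^2 \big),
\]
where constants may now depend on $\lambda$, $M$ and $m$. Together with~\eqref{eq:lower}, Young's inequality and $w^2 \leq 2\eta/\kappa$, this yields
\begin{equation}
\label{eq:key}
\partial_t \eta - \Div J + |J| \leq -\tfrac\gamma2 D^2 + C \big( |w| D + w^2 \big) \leq C \eta.
\end{equation}

\textbf{Step 4}: integration.
Let $\rho(x) \coloneqq \exp(-\sqrt{1 + |x|^2})$, so that $|\nabla \rho| \leq \rho$. The function $E(t) \coloneqq \int \eta(t,x) \rho(x) \d x$ is continuous on $[0,T]$, and $E(0) = 0$. Lemma~\ref{lem:carleson} with $t = T$ shows that $J\rho$ is integrable on $(0,T) \times \R^n$. We may therefore test~\eqref{eq:key} with $\rho$, by inserting a spatial cut-off and removing it by dominated convergence. As distributions on $(0,T)$, we obtain
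\[
E' \leq CE - \int \big( J \cdot \nabla \rho + |J| \rho \big) \d x \leq CE.
\]
Thus $\e^{-Ct} E(t)$ is non-increasing. It follows that $E = 0$, and hence $w = 0$.
\end{proof}

\subsection{Conclusion of Theorem~\ref{thm:main}}
\label{subsec:conclusion}

What remains is read off from the linear theory.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:existence} and~\ref{prop:uniqueness} give the unique global solution $u$. Let $A \coloneqq a(t,x,u)$ as in Section~\ref{subsec:apriori}.

\textbf{Step 1}: regularity.
For finite $T$, uniform continuity and~\eqref{eq:carleson} follow from Lemmas~\ref{lem:buc} and~\ref{lem:carleson}, since $\|u\|_\infty \leq \|u_0\|_\infty$. The modulus and the constant depend on $T$ only through an upper bound for $\Lambda(T,K)$. So both assertions extend to $T = \infty$ when $\Lambda(\infty,K) < \infty$.

For~\eqref{eq:Z}, let $T$ be finite. By Jensen's inequality we may take $q > 2$. Assumption~A(4) shows that $A$ is uniformly continuous on $[0,T] \times \R^n$. Given $t \in (0,T)$, put $r \coloneqq \min(1, \sqrt t/4)$ and note that $\sqrt t \leq C(T) r$. Cover $(t/2,t) \times \B(x,\sqrt t)$ by at most $C(T)$ cylinders $Q_r(s,y)$ with $s \in [t/2,t]$. For each of them, $Q_{2r}(s,y) \subseteq (t/4,t) \times \B(y,\sqrt t)$, so~\ref{it:L4} and~\eqref{eq:carleson} give
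\[
\bigg( \fint_{Q_r(s,y)} |\nabla u|^q \bigg)^{\frac1q} \leq C \bigg( \fint_{Q_{2r}(s,y)} |\nabla u|^2 \bigg)^{\frac12} \leq C t^{-\frac12} \|u_0\|_\infty,
\]
with $C$ independent of $t$, $s$ and $y$. Summing over the cover proves~\eqref{eq:Z}.

\textbf{Step 2}: stability.
Lemma~\ref{lem:buc} shows that $\Ran(u) \subseteq K$ and that $u(t) \to u_0$ uniformly as $t \to 0$. Together, these give $\overline{\Ran(u)} = K$. Finally, suppose that $u_0(x) \to c$ as $|x| \to \infty$. Given $\eps > 0$, write $u_0 = c + f + g$ with $f \in \Cont_\cc(\R^n)$ and $\|g\|_\infty \leq \eps$. For $t > 0$, we apply~\ref{it:L1} and Lemma~\ref{lem:decay} with any finite $T > t$ to get
\[
\|u(t) - c\|_\infty = \|P_{t,0} f + P_{t,0} g\|_\infty \leq C (\lambda t)^{-\frac n2} \|f\|_1 + \eps.
\]
Here $C$ depends only on $n$. Letting $t \to \infty$ and then $\eps \to 0$ finishes the proof.
\end{proof}

\begin{remark}[Measurable coefficients]
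Apart from ensuring measurability, Assumption~A(4) was used only for~\eqref{eq:Z}. The rest of Theorem~\ref{thm:main} therefore holds if $a$ satisfies (1)--(3) and is merely measurable in $(t,x)$.
\end{remark}

\appendix

\section{Coefficients that are unbounded in time}
\label{sec:example}

The following example is not used in the proof. It shows that, under Assumption~A alone, both uniform continuity and~\eqref{eq:carleson} can fail for $T = \infty$.

Let $n = 1$, $O = \R$, $h(x) \coloneqq \int_0^x \e^{-y^2/2} \d y$ and $r = r(t) \coloneqq \exp(\e^t)$. Define
\[
u(t,x) \coloneqq h(x) + h(x/r), \qquad a(t,x) \coloneqq \frac{r'}{r^{-1} + \e^{-(1 - r^{-2}) x^2/2}}.
\]
We have $1 \leq r'/2 \leq a \leq r r'$. As $1 - r^{-2} \geq 1/2$, the first derivatives of $a$ are bounded on $[0,T] \times \R$ for every finite $T$. Hence $a$, which does not depend on the unknown, satisfies Assumption~A. Moreover, $a\, \partial_x u = r' \e^{-x^2/(2r^2)}$, and the $x$-derivative of this function is $\partial_t u$. So $u$ is the bounded weak solution to~\eqref{eq:ql} with datum $u(0) \in \BUC(\R)$.

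For $t_k \coloneqq \log k$ we have $t_{k+1} - t_k \to 0$, whereas
\[
u(t_k,\e^k) - u(t_{k+1},\e^k) = h(1) - h(1/\e) > 0.
\]
Thus $u$ is not uniformly continuous on $[0,\infty) \times \R$. Also, $\partial_x u \geq \e^{-1/2}$ for $|x| \leq 1$, so that
\[
\int_0^t \fint_{\B(0,\sqrt t)} |\partial_x u|^2 \d x \d s \geq \frac{\sqrt t}{\e}, \quad t \geq 1.
\]
The left-hand side of~\eqref{eq:carleson} is therefore infinite for $T = \infty$.

\end{document}
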